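# A short proof of the granular limit for congested crowd motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igbida and Urbano proved that solutions of a Hele-Shaw problem with $p$-Laplacian and drift converge, as $p\to\infty$, to a variational solution of a granular model of crowd motion. We give a one-page proof under weaker hypotheses. A single test function, a forward time average of the pressure, yields both the energy inequality and the saturation relation in the limit. The proof uses no well-posedness theory and no compensated compactness theorem. An appendix proves existence and uniqueness for finite $p$, so no result of the original paper is assumed.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain with $\partial\Omega=\Gamma_D\sqcup\Gamma_N$, where $\Gamma_D$ has positive surface measure. Connectedness serves only to ensure Poincaré's inequality, which [1] also uses. Put $Q=(0,T)\times\Omega$ and
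$$X_p=\{\xi\in W^{1,p}(\Omega):\xi=0\text{ on }\Gamma_D\},\qquad Y_p=L^p(0,T;X_p).$$
We write $\iint$ for integrals over $Q$ and $\|\cdot\|_p$ for the norm of $L^p(Q)$. The norm of $Y_p$ is $\|\nabla\phi\|_p$.

For $2<p<\infty$ consider
$$\partial_tu-\Delta_pv+\operatorname{div}(uV)=f,\qquad u(0)=u_0,$$
with $v=0$ on $\Gamma_D$, no flux through $\Gamma_N$, and
$$0\le u\le1,\qquad v\ge0,\qquad(1-u)v=0\quad\text{a.e. in }Q.\tag{1}$$
Condition (1) is the condition "$v\ge0$ and $u\in\operatorname{Sign}^+(v)$" of [1].

A **weak solution** is a pair $(u,v)\in L^\infty(Q)\times Y_p$ satisfying (1) and
$$-\iint u\,\partial_t\phi-\int_\Omega u_0\,\phi(0)=L(\phi)\tag{2}$$
for all $\phi=\psi(t)\xi(x)$ with $\psi\in C_c^\infty([0,T))$ and $\xi\in X_p$, where
$$L(\phi)=\iint f\phi+\big(uV-|\nabla v|^{p-2}\nabla v\big)\cdot\nabla\phi.\tag{3}$$
This is [1, Definition 2.1], except that we do not require $u\in C([0,T);L^1(\Omega))$.

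**Theorem A.** *Let $0\le u_0\le1$, $f\in L^{r'}(Q)$ and $V\in L^{r'}(\Omega)^N$ for some $r\in(2,\infty)$. Let $(u_p,v_p)$ be any weak solutions for a sequence of exponents $r\le p\to\infty$. Then, along a subsequence,*
$$u_p\overset{*}{\rightharpoonup}u\ \text{ in }L^\infty(Q),\qquad v_p\rightharpoonup v\ \text{ in }Y_q\ \text{ for every }1\le q<\infty.$$
*The limit satisfies (1), $|\nabla v|\le1$ a.e., and*
$$\iint u\,\xi\,\psi'+\int_\Omega u_0\,\xi\,\psi(0)\le\iint\psi\,\big[uV\cdot\nabla(v-\xi)+f(v-\xi)\big]\tag{4}$$
*for all $\xi\in X_\infty$ with $|\nabla\xi|\le1$ and all $0\le\psi\in C_c^\infty([0,T))$.*

In particular, $(u,v)$ is a variational solution in the sense of [1, Definition 2.2].

### Previous work

Theorem A is the main result of Igbida and Urbano [1, Theorem 2.2], who build on Igbida's theory for $p=2$ [2]. They assume in addition that $f\ge0$, $V\in W^{1,p'}$ and $\operatorname{div}V\in L^\infty$, impose boundary conditions on $V$, and state (4) for $\xi\ge0$. The model has since been coupled with Hughes' model in [3]. I know of no proof of the theorem other than the one in [1], which has three parts.

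1. An energy inequality is proved for the solution constructed by nonlinear semigroup theory. The construction rests on an $L^1$ contraction, obtained by renormalization and doubling of variables.
2. The relation $(1-u)v=0$ is passed to the limit using a theorem of Andreianov, Cancès and Moussa [4], based on the compensated compactness lemma of [5].
3. The variational inequality follows from a monotonicity argument with an auxiliary limit $\delta\uparrow1$.

### What is new

Parts 1 and 2 are both replaced by the elementary inequality (6) below, which holds for every weak solution. Its sign gives the energy inequality, and its size gives $(1-u)v=0$ in the limit. Part 3 is replaced by $s^{p-1}-s^p\le1/p$. The strongest tool needed is Rellich's theorem, and the additional hypotheses disappear.

The ingredients have precedents. Combining one-sided time shifts with the sign of $1-u$ appears in [6], [2] and the appendix of [1]. The exponential average is due to Landes [7]. Obtaining compactness by pairing time increments of $u$ with $v$ is an idea of Alt and Luckhaus [8]. The observation here is that one such test proves the whole theorem.

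## 2. Proof of Theorem A

Recall that $\nabla\phi=0$ a.e. on $\{\phi=0\}$ for a Sobolev function $\phi$. Hence (1) implies $u\nabla v=\nabla v$.

For $\phi\in Y_p$ and $h>0$ put
$$\phi^h(t)=\frac1h\int_t^Te^{(t-s)/h}\phi(s)\,ds,\qquad\text{so that}\qquad h\,\partial_t\phi^h=\phi^h-\phi,\quad\phi^h(T)=0.\tag{5}$$
This is the convolution in time of $\phi$, extended by zero, with a probability density. So it preserves positivity, $\|\nabla\phi^h\|_p\le\|\nabla\phi\|_p$, and $\phi^h\to\phi$ in $Y_p$ as $h\to0$.

**Lemma 1.** *Let $u\le1$ and $u_0\le1$ be bounded functions satisfying (2) for some $L\in Y_p^*$. Then for every $0\le\phi\in Y_p$,*
$$\iint(1-u)(\phi^h-\phi)\le h\,L(\phi^h).\tag{6}$$
*If moreover $(1-u)\phi=0$, then $L(\phi)\ge0$.*

*Proof.* Identity (2) extends to every $\Phi\in W^{1,p}(0,T;X_p)$ with $\Phi(T)=0$. Indeed, approximate $\partial_t\Phi$ in $Y_p$ by finite sums $\sum\eta_j(t)\xi_j(x)$ with $\eta_j\in C_c^\infty(0,T)$, and integrate from $T$. Adding $\iint\partial_t\Phi+\int_\Omega\Phi(0)=0$ gives
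$$\iint(1-u)\,\partial_t\Phi+\int_\Omega(1-u_0)\,\Phi(0)=L(\Phi).$$
Take $\Phi=\phi^h$ and drop the second term, which is nonnegative. This is (6).

If $(1-u)\phi=0$, the left side of (6) is nonnegative. So $L(\phi^h)\ge0$, and we let $h\to0$. ∎

Let $L_p$ be the functional (3) of the pair $(u_p,v_p)$. Lemma 1 gives the energy inequality
$$L_p(\psi v_p)\ge0\qquad\text{for every bounded }\psi=\psi(t)\ge0.\tag{7}$$

**Step 1: bounds.** By Hölder's inequality and Poincaré's inequality for the fixed exponent $r$, there is $C\ge1$, independent of $p\ge r$, such that
$$\iint|f\phi|+|V||\nabla\phi|\le C\|\nabla\phi\|_p\qquad(\phi\in Y_p).$$
Thus (7) with $\psi=1$ gives $\|\nabla v_p\|_p^p\le C\|\nabla v_p\|_p$. Consequently
$$\|\nabla v_p\|_p\le C^{1/(p-1)}\le C,\qquad|L_p(\phi)|\le2C\|\nabla\phi\|_p.\tag{8}$$
For $q\le p$ we get $\|\nabla v_p\|_q\le|Q|^{1/q-1/p}C^{1/(p-1)}$. So a subsequence converges as stated, with $0\le u\le1$, $v\ge0$ and $\|\nabla v\|_q\le|Q|^{1/q}$. Letting $q\to\infty$ gives $|\nabla v|\le1$.

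**Step 2: saturation.** By (6) with $\phi=v_p$, and by (8),
$$\iint(1-u_p)\,v_p^h\le2C^2h.$$
Fix $h$. By (5), the linear map $\phi\mapsto\phi^h$ is bounded from $Y_2$ to $W^{1,2}(Q)$. By Rellich's theorem, $v_p^h\to v^h$ strongly in $L^2(Q)$. Hence $\iint(1-u)v^h\le2C^2h$.

Letting $h\to0$ gives $\iint(1-u)v\le0$. The integrand is nonnegative, so $(1-u)v=0$.

**Step 3: the variational inequality.** Let $\xi,\psi$ be as in the theorem. By Young's inequality,
$$|\nabla v_p|^{p-2}\nabla v_p\cdot\nabla(\xi-v_p)\le|\nabla v_p|^{p-1}-|\nabla v_p|^p\le\frac1p.$$
Using (2), then (7), and then $u_p\nabla v_p=\nabla v_p$, we obtain
$$\begin{aligned}
\iint u_p\,\xi\,\psi'+\int_\Omega u_0\,\xi\,\psi(0)&=-L_p(\psi\xi)\le L_p\big(\psi(v_p-\xi)\big)\\
&\le\iint\psi\Big[f(v_p-\xi)+V\cdot\nabla v_p-u_pV\cdot\nabla\xi+\frac1p\Big].
\end{aligned}$$
The first and last expressions are affine in $(u_p,v_p)$, so we may pass to the weak limit. Since $\nabla v=u\nabla v$ by Step 2, the result is (4). ∎

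## Appendix. Existence and uniqueness for finite $p$

The proof above is complete without this appendix. However, the statement in [1] speaks of *the* weak solution, so we also reprove [1, Theorem 2.1].

There is a second reason to do so. The Kato inequality [1, Proposition 3.2], on which uniqueness is based there, is not correct as stated in the arXiv version. Take $V=0$, $f_1=f_2=1$, $u_1=u_2=1$ and $v_1=v_2=v$, where $-\Delta_pv=1$ with the given boundary conditions. The inequality then asserts $-\Delta_p(2v)\le0$, which is false. The uniqueness statement itself is true, and we prove it without doubling variables.

Fix $p>2$, and write $X=X_p$, $Y=Y_p$ and $a(y)=|y|^{p-2}y$. Recall that
$$(a(y)-a(y'))\cdot(y-y')\ge2^{2-p}|y-y'|^p.\tag{9}$$
Put $\zeta_\delta=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\delta\}$. The standing assumptions [1, (2.2)–(2.4)] include the following, where $\nu$ is the outer normal:
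$$V\in W^{1,p'}(\Omega)^N,\qquad\operatorname{div}V\in L^\infty(\Omega),\qquad V\cdot\nu=0\ \text{ on }\Gamma_N,\tag{10}$$
$$\limsup_{\delta\to0}\int_\Omega b\,V\cdot\nabla\zeta_\delta\le0\qquad\text{for all }0\le b\in L^\infty(\Omega).\tag{11}$$

**Theorem B.** *Let $0\le u_0\le1$, $0\le f\in L^{p'}(Q)$ and $V\in L^{p'}(\Omega)^N$. Then a weak solution exists. Under (10) and (11) it is unique, and $u\in C([0,T];L^2(\Omega))$.*

We use the two-sided form of Lemma 1.

**Lemma 2.** *Under the hypotheses of Lemma 1, $u$ has a weak-$*$ continuous representative $[0,T]\to L^\infty(\Omega)$ with $u(0)=u_0$. Moreover, $L(\phi)=0$ for every $\phi\in Y$ with $(1-u)\phi=0$.*

*Proof.* Since $Y^*=L^{p'}(0,T;X^*)$, identity (2) says that $u(t)=u_0+\int_0^tL$ in $X^*$. As $u$ is bounded and $X$ is dense in $L^1(\Omega)$, this gives the representative, and $u(T)\le1$.

For $\phi\ge0$, Lemma 1 gives $L(\phi)\ge0$. Applied to $u(T-\cdot)$, it gives $L(\phi)\le0$. In general, write $\phi=\phi^+-\phi^-$. ∎

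### A.1. Existence

Let $\tau=T/n$, $H(s)=\min\{1,s^+/\tau^2\}$ and $G(s)=\int_0^sH$. Let $f^j$ be the time mean of $f$ over $I_j=((j-1)\tau,j\tau]$. Starting from $u^0=u_0$, we find $v^j\in X$ and $u^j=H(v^j)$ such that
$$\int_\Omega\frac{u^j-u^{j-1}}\tau\,\xi+\big(a(\nabla v^j)-u^jV\big)\cdot\nabla\xi=\int_\Omega f^j\xi\qquad(\xi\in X).\tag{12}$$
To do so, replace $u^j$ in (12) by $H(y)$ for a given $y\in L^p(\Omega)$. The resulting $p$-Laplace problem has a unique solution, by convex minimization. This solution is bounded in $X$ independently of $y$, and by (9) it depends continuously on $y$. Schauder's theorem in $L^p(\Omega)$ gives a fixed point.

Testing (12) with $\min\{v^j,0\}$ shows that $v^j\ge0$. Hence
$$(u^{j-1}-u^j)v^j\le(1-u^j)v^j\le\tau^2.$$
Let $u_\tau,v_\tau,f_\tau$ equal $u^j,v^j,f^j$ on $I_j$. Testing (12) with $v^j$ and summing gives
$$\iint|\nabla v_\tau|^p\le\tau|Q|+\iint fv_\tau+V\cdot\nabla G(v_\tau).\tag{13}$$
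So $v_\tau$ and $G(v_\tau)$ are bounded in $Y$. Along a subsequence, $u_\tau\overset*\rightharpoonup u$, $v_\tau\rightharpoonup v$ in $Y$, and $a(\nabla v_\tau)\rightharpoonup F$ in $L^{p'}$. Also $G(v_\tau)\rightharpoonup v$ in $Y$, because $|G(v_\tau)-v_\tau|\le\tau^2$.

The piecewise linear interpolant $\tilde u_\tau$ of the $u^j$ satisfies (2) with
$$L_\tau(\phi)=\iint f_\tau\phi+(u_\tau V-a(\nabla v_\tau))\cdot\nabla\phi,$$
and $L_\tau$ is bounded in $Y^*$. On $I_j$ we have $u_\tau-\tilde u_\tau=(j\tau-t)\partial_t\tilde u_\tau$, so $\|u_\tau-\tilde u_\tau\|_{Y^*}=O(\tau)$. Therefore $\tilde u_\tau\overset*\rightharpoonup u$ and $\iint(1-\tilde u_\tau)v_\tau\to0$. In the limit, $u$ satisfies (2) with
$$L(\phi)=\iint f\phi+(uV-F)\cdot\nabla\phi.$$

By (6), $\limsup_{\tau\to0}\iint(1-\tilde u_\tau)v_\tau^h\le Ch$ with $C$ independent of $h$. So $(1-u)v=0$, exactly as in Step 2. Lemma 2 gives $L(v)=0$, and (13) yields
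$$\limsup_{\tau\to0}\iint|\nabla v_\tau|^p\le\iint fv+V\cdot\nabla v=\iint F\cdot\nabla v.$$
Thus $\limsup\iint(a(\nabla v_\tau)-a(\nabla v))\cdot\nabla(v_\tau-v)\le0$. By (9), $\nabla v_\tau\to\nabla v$ in $L^p$. Hence $F=a(\nabla v)$, and $(u,v)$ is a weak solution. ∎

### A.2. A positive functional and continuity in time

From now on assume (10) and (11). Put $g=f-\operatorname{div}V$ and $Dz=\partial_tz+\operatorname{div}(zV)$. The first assertion below is a variant of Lemma 1 in the appendix of [1].

**Lemma 3.** *Let $(u,v)$ be a weak solution and $F=a(\nabla v)$. Define*
$$m(\phi)=\iint|g|\phi-F\cdot\nabla\phi\qquad\text{for }\phi\in L^p(0,T;W^{1,p}(\Omega)).$$
*Then $m(\phi)\ge0$ whenever $\phi\ge0$. For every $\phi\in Y$, $m((1-\zeta_\delta)\phi)\to0$ as $\delta\to0$.*

*Proof.* For $\phi\ge0$, apply Lemma 2 to $\phi_k=\min\{\phi,kv\}\in Y$. Since $u\nabla\phi_k=\nabla\phi_k$ and $V\cdot\nu=0$ on $\Gamma_N$,
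$$\iint_{\{\phi<kv\}}F\cdot\nabla\phi\le\iint F\cdot\nabla\phi_k=\iint g\phi_k\le\iint|g|\phi.$$
Let $k\to\infty$ and use $F=0$ on $\{v=0\}$. This proves positivity.

Positivity gives $|m((1-\zeta_\delta)\phi)|\le m(|\phi|)\le C\|\nabla\phi\|_p$ on $Y$, uniformly in $\delta$. So it suffices to treat $\phi=\psi\xi$ with $0\le\psi\in C_c^\infty(0,T)$ and $0\le\xi\in X\cap L^\infty$, since these span a dense subspace. For such $\phi$, (2) gives
$$0\le m((1-\zeta_\delta)\phi)=\iint(1-\zeta_\delta)\big[(|g|-f)\phi-u\,\partial_t\phi-uV\cdot\nabla\phi\big]+\iint u\phi\,V\cdot\nabla\zeta_\delta.$$
The first integral tends to zero. The second has nonpositive upper limit by (11). ∎

A subscript $\varepsilon$ denotes convolution in $x$ with a standard even mollifier. We use the DiPerna–Lions commutator lemma [9, Lemma II.1] in divergence form: *if $V\in W^{1,1}_{\rm loc}(\Omega)^N$ and $z\in L^\infty(Q)$, then*
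$$c_\varepsilon:=D(z_\varepsilon)-(Dz)_\varepsilon\to0\quad\text{in }L^1(0,T;L^1_{\rm loc}(\Omega)).$$

To prove continuity, take $\xi\in C_c^\infty(\Omega)$ with $0\le\xi\le1$. Multiply $Du_\varepsilon=(\operatorname{div}F+f)_\varepsilon+c_\varepsilon$ by $2\xi u_\varepsilon$. With $\phi=(\xi u_\varepsilon)_\varepsilon$ and $0\le s<t\le T$, we get
$$\Big[\int_\Omega\xi u_\varepsilon^2\Big]_s^t=\int_s^t\!\!\int_\Omega u_\varepsilon^2(V\cdot\nabla\xi-\xi\operatorname{div}V)+2\xi u_\varepsilon(f_\varepsilon+c_\varepsilon)-2F\cdot\nabla\phi.$$
Since $0\le\phi\le1$, Lemma 3 applies to $\mathbf 1_{(s,t)}\phi$ and $\mathbf 1_{(s,t)}(1-\phi)$. It gives $|\int_s^t\!\int_\Omega F\cdot\nabla\phi|\le\int_s^t\!\int_\Omega|g|$. Letting $\varepsilon\to0$,
$$\Big|\Big[\int_\Omega\xi u^2\Big]_s^t\Big|\le C_\xi(t-s)+2\int_s^t\!\!\int_\Omega(|f|+|g|).$$
So $t\mapsto\int_\Omega\xi u(t)^2$ is continuous. Its uniform limit $\int_\Omega u(t)^2$, as $\xi\uparrow1$, is continuous too. Together with weak continuity, this gives $u\in C([0,T];L^2(\Omega))$. ∎

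### A.3. Uniqueness

Let $(u_i,v_i)$, $i=1,2$, be weak solutions with the same data, and let $F_i,m_i$ be as in Lemma 3. Put
$$z=u_1-u_2,\qquad d=v_1-v_2,\qquad\mu(\phi)=(m_1-m_2)(\phi)=-\iint(F_1-F_2)\cdot\nabla\phi.$$
Then $Dz=\mu$ in $\mathcal D'(Q)$. We study the distribution $\sigma=D|z|$.

**(i) $\sigma$ is a measure.** As a distribution on $Q$, each $m_i$ is a positive measure of mass at most $m_i(1)=\|g\|_1$. So $\mu$ is a finite measure, and $|\mu|\le m_1+m_2$. The chain rule gives
$$D|z_\varepsilon|=\operatorname{sign}(z_\varepsilon)(\mu_\varepsilon+c_\varepsilon).$$
Letting $\varepsilon\to0$ shows that $\sigma$ is a measure with $|\sigma|\le|\mu|$.

In particular, $|\sigma(\phi)|\le(m_1+m_2)(|\phi|)\le C\|\nabla\phi\|_p$ for $\phi\in C_c^\infty(Q)$. So $\sigma$ extends continuously to $Y^0=L^p(0,T;W_0^{1,p}(\Omega))$, and so does $\partial_t|z|=\sigma-\operatorname{div}(|z|V)$. Since $z\in C([0,T];L^2)$ and $z(0)=0$,
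$$\int_\Omega|z(T)|\,\zeta_\delta=\sigma(\zeta_\delta)+\iint|z|\,V\cdot\nabla\zeta_\delta.\tag{14}$$

**(ii) Where the pressures differ.** Let $w=|z|\mp z\ge0$, and apply Lemma 2, with $\Gamma_D=\partial\Omega$, to $1-w$. If $\phi\in Y^0$ and $w\phi=0$, then $(\partial_tw)(\phi)=0$. Also $w\nabla\phi=0$. Hence $(\sigma\mp\mu)(\phi)=(Dw)(\phi)=0$.

By (1), $z\ge0$ on $\{d>0\}$ and $z\le0$ on $\{d<0\}$. Put $S_k=\max\{-1,\min\{1,kd\}\}$. Taking $\phi=\zeta_\delta S_k^\pm$ and adding, we obtain
$$\sigma(\zeta_\delta|S_k|)=\mu(\zeta_\delta S_k).\tag{15}$$

**(iii) The remaining part.** Given $\eta>0$, choose $\beta\in C_c^\infty(Q)$ with $|\beta|\le1$ and $\mu(\beta)\ge|\mu|(Q)-\eta$. The measure $|\mu|-\beta\mu$ is nonnegative and has mass at most $\eta$. Since $\sigma\le|\mu|$,
$$\sigma(\chi)\le\mu(\beta\chi)+\eta$$
for all $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$. By truncation and mollification, this extends to all $\chi\in Y^0$ with $0\le\chi\le1$. Take $\chi=\zeta_\delta(1-|S_k|)$ and add (15):
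$$\sigma(\zeta_\delta)\le\mu(\zeta_\delta\theta_k)+\eta,\qquad\theta_k=S_k+\beta(1-|S_k|)\in Y.$$
Modifying an approximate sign by a smooth function in this way follows an idea of Blanchard and Porretta [10].

**(iv) Conclusion.** Let $\delta\to0$. By (14), (11) and Lemma 3,
$$\int_\Omega|z(T)|\le\mu(\theta_k)+\eta.$$
Now $\nabla\theta_k=(1-\beta\operatorname{sign}d)\nabla S_k+(1-|S_k|)\nabla\beta$, and $(F_1-F_2)\cdot\nabla S_k\ge0$ by (9). Therefore
$$\mu(\theta_k)\le\iint_{\{|d|<1/k\}}|F_1-F_2|\,|\nabla\beta|.$$
The right side tends to zero as $k\to\infty$, because $F_1=F_2$ a.e. on $\{d=0\}$. As $\eta$ is arbitrary, $z(T)=0$.

The same argument applies on every interval $(0,t)$, so $u_1=u_2$. Subtracting the two weak formulations now gives $\mu=0$ on $Y$. In particular $\mu(d)=0$, and (9) yields $v_1=v_2$. This proves Theorem B. ∎
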